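\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newenvironment{pf}{\par\textbf{Proof.}}{\qed\par\medskip}

\begin{document}

\title[Quaternionic-K\"ahler orbifolds]{Quaternionic-K\"ahler orbifolds with almost nonnegative sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify compact quaternionic-K\"ahler orbifolds of dimension at least $8$ with positive scalar curvature whose normalized sectional curvature is at least $-\varepsilon$, where $\varepsilon>0$ is independent of the dimension. They are finite quotients of symmetric spaces or of weighted Grassmannians. This extends a theorem of Brendle and Semmelmann.
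\end{abstract}
\maketitle

\section{Introduction}

In all that follows, $(M,g)$ is a compact, connected quaternionic-K\"ahler orbifold of dimension $4m\geq 8$ whose scalar curvature is positive. We write $\mathscr{G}\subset\mathrm{End}(TM)$ for the parallel bundle of rank $3$ that defines the quaternionic structure, and $\mathscr{J}_p\subset\mathscr{G}_p$ for the sphere of complex structures at $p$. The letters $I,J,K$ denote a basis of $\mathscr{G}_p$ obeying the quaternion relations. Alekseevskii's decomposition of the curvature tensor (\cite{Alekseevskii}; \cite{Salamon}, Theorem 3.1) reads $R=R_1+\kappa R_0$. Here $\kappa$ is a positive constant, $R_1$ is an algebraic curvature tensor of hyper-K\"ahler type, and
\begin{align*}
4R_0(X,Y,Z,U)&=g(X,Z)g(Y,U)-g(X,U)g(Y,Z)\\
&+\sum_{L\in\{I,J,K\}}\big(2g(LX,Y)g(LZ,U)\\
&\qquad+g(LX,Z)g(LY,U)-g(LX,U)g(LY,Z)\big).
\end{align*}

The simply connected symmetric examples are called Wolf spaces. Galicki and Lawson \cite{Galicki-Lawson} found many others. Let $\mathbf{k}=(k_1,\hdots,k_{m+2})$, where $k_1\leq\hdots\leq k_{m+2}$ are positive integers without a common factor, and let $\Xi=\diag(ik_1,\hdots,ik_{m+2})\in\mathfrak{sp}(m+2)$. Put
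\[\mathscr{S}(\mathbf{k})=\{x\in\mathbb{H}^{m+2}:|x|=1,\ x^*\Xi x=0\}/\exp(\mathbb{R}\Xi),\qquad \mathscr{O}(\mathbf{k})=\mathscr{S}(\mathbf{k})/\Sp(1).\]
The \emph{weighted Grassmannian} $\mathscr{O}(\mathbf{k})$ is a quaternionic-K\"ahler orbifold of dimension $4m$. For equal weights it is $\mathrm{Gr}_2(\mathbb{C}^{m+2})$. The space $\mathscr{S}(\mathbf{k})$ is $3$-Sasakian, and it is a manifold exactly when the weights are pairwise coprime \cite{BGM}.

\begin{theorem}
\label{main.thm}
There is a constant $\varepsilon>0$, independent of $m$, with the following property. Let $(M,g)$ be a compact quaternionic-K\"ahler orbifold of dimension $4m\geq8$ with $\kappa>0$, which satisfies one of these two conditions:
\begin{itemize}
\item[(i)] For each $p\in M$, $J\in\mathscr{J}_p$, and unit vector $X\in T_pM$, the inequality
\[R(X,Y,X,Y)+R(X,JY,X,JY)\geq-\varepsilon\kappa\,|Y|^2\]
holds for all $Y$ in some subspace of real dimension $2m-1$ of the $(4m-4)$-dimensional space $\{X,IX,JX,KX\}^\perp$.
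\item[(ii)] For each $p\in M$, $J\in\mathscr{J}_p$, and unit vector $X\in T_pM$, we have $R(X,JX,X,JX)\leq(2+\varepsilon)\kappa$.
\end{itemize}
Then, up to scaling, $(M,g)$ is isomorphic to a finite quotient of a Wolf space or of a weighted Grassmannian.
\end{theorem}

We record two consequences. The second one concerns smooth manifolds.

\begin{corollary}
\label{sectional}
If the sectional curvature of $(M,g)$ is at least $-\frac{1}{2}\varepsilon\kappa$, then the conclusion of Theorem \ref{main.thm} holds. If (i) holds with $0$ in place of $\varepsilon$, then $(M,g)$ is a finite quotient of a Wolf space.
\end{corollary}

\begin{corollary}
\label{sasakian}
Let $\Sigma$ be a compact, simply connected $3$-Sasakian manifold of dimension at least $11$. Suppose that the sectional curvatures of the horizontal planes of the form $X\wedge JX$ are all at most $5+\varepsilon$, or are all at least $-1-\varepsilon$. Then $\Sigma$ is homogeneous, or $\Sigma$ is isometric to $\mathscr{S}(\mathbf{k})$ for some pairwise coprime weights.
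\end{corollary}

The next result shows that infinitely many non-symmetric spaces occur in Theorem \ref{main.thm} in each dimension, however small $\varepsilon$ is. It also shows that $\varepsilon$ cannot be replaced by an unbounded function of $m$.

\begin{proposition}
\label{examples}
There is an absolute constant $C$ such that the following holds for every $m\geq2$.
\begin{itemize}
\item[(a)] If $k_{m+2}=(1+\delta)k_1$ with $0<\delta\leq1$, then $\mathscr{O}(\mathbf{k})$ is not locally symmetric. Its sectional curvature is at least $-C\delta\kappa$, and $R(X,JX,X,JX)\leq(2+3\delta)\kappa$ for unit vectors $X$.
\item[(b)] There is an orbifold of dimension $4m$ which satisfies (i) with $\varepsilon=C$ and (ii) with $\varepsilon=8$, but not the conclusion of Theorem \ref{main.thm}.
\end{itemize}
\end{proposition}

Thus the best constant in dimension $4m$ lies between two positive absolute constants. We do not determine it, and our proof gives no numerical value for $\varepsilon$.

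Berger \cite{Berger} treated manifolds of positive sectional curvature. Brendle and Semmelmann \cite{BS} proved that a manifold is symmetric if the inequality in (i) holds with $\varepsilon=0$ on all of $\{X,IX,JX,KX\}^\perp$. Other nonnegativity conditions are studied in \cite{Li-Petersen} and \cite{MSW}. Proofs of the LeBrun-Salamon conjecture \cite{LeBrun-Salamon}, which says that $M$ is symmetric whenever it is smooth, have recently appeared in the preprints \cite{OpenAI}, \cite{HLW}, and \cite{Ye}. They cover the smooth case of Theorem \ref{main.thm}. The corresponding assertion is false for orbifolds and for $3$-Sasakian manifolds, and we do not use these papers.

Our starting point is the formula of \cite{BS} for the trace of $D^2R$ over a quaternionic line. Since this trace has only four terms, it leads to estimates that do not depend on $m$. We use them to show that $DR$ is small. This step adapts the strong maximum principle arguments of \cite{Bony}, \cite{Brendle}, and \cite{BS}, with a short algebraic lemma replacing the classification of holonomy groups; compare \cite{Mok-Zhong} for the K\"ahler case. The main step is to pass from smallness to an exact alternative: either $DR=0$, or the quartic form that represents $R_1$ is a square. In dimension $4$, the second possibility means that the Weyl tensor has a double eigenvalue, and related results are found in \cite{Apostolov-Gauduchon} and \cite{Wu}. Finally, we recognize the weighted Grassmannians by a method modelled on \cite{Bryant} and \cite{Cahen-Schwachhofer}.

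\section{Proof of Theorem \ref{main.thm}}

We scale the metric so that $\kappa=1$. Then $\mathrm{Ric}=(m+2)g$. By Myers' theorem, which is valid for orbifolds (see \cite{Borzellino}), the diameter is less than $2\pi$ and the orbifold fundamental group is finite. We may therefore assume that $M$ is simply connected as an orbifold.

All constants, including those implicit in $O(\cdot)$, are independent of $M$ and of $m$. The norm $|F|$ of a multilinear form is the supremum of its absolute value on unit vectors. For a symmetric form of degree $d$, we write $F(e)=F(e^d)=F(e,\hdots,e)$, and we identify $F$ with this polynomial. For an endomorphism $L$, we put $(L\cdot F)(a_1,\hdots,a_d)=\sum_jF(a_1,\hdots,La_j,\hdots,a_d)$.

Let $E=\mathbb{R}^{4m}$ with its standard structures $g,I,J,K$. We regard $E$ as a complex vector space by means of $J$, and write $\bar a=Ia$. This map is antilinear, and $\bar{\bar a}=-a$. The Hermitian form $h$ and the complex symplectic form $\omega$ are given by
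\[h(a,b)=\omega(a,\bar b)=g(a,b)+i\,g(a,Jb).\]
The bundle $\mathscr{P}$ of adapted frames is a compact manifold. We regard tensor fields as functions on $\mathscr{P}$ with values in tensors on $E$, and put $\|F\|=\sup_{\mathscr{P}}|F|$. Each $X\in E$ defines a horizontal vector field $D_X$ on $\mathscr{P}$, whose flow is parallel transport along geodesics.

For $a\in E$, consider the elements $a'=\frac12(a-\sqrt{-1}Ja)$ and $a''=Ia'$ of $E\otimes_{\mathbb{R}}\mathbb{C}$. We define $P_a=2D_{a'}$, $Q_a=2D_{a''}$, and
\[W(a,b,c,d)=-4R_1(a',b'',c',d'').\]
The symmetries of $R_1$ say that $W$ is a symmetric complex quartic form which is real, in the sense that $W(\bar e)=\overline{W(e)}$. It determines $R_1$, and the factor $\Sp(1)$ of the structure group does not affect it. We have
\[R_1(x,Jx,y,Jy)=W(x,\bar x,y,\bar y).\]
By the second Bianchi identity, $P_aW(b,c,d,e)$ and $Q_aW(b,c,d,e)$ are symmetric in all five vectors. We denote the first of these quintic forms by $S$.

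Define endomorphisms $W_{ab}$ and $L_{ab}$ of $E$ by
\[\omega(W_{ab}c,d)=W(a,b,c,d),\qquad L_{ab}c=W_{ab}c-\tfrac12\omega(a,c)b-\tfrac12\omega(b,c)a.\]
They lie in the Lie algebra of the symplectic group of $\omega$. We have $g(a',b'')=-\frac12\omega(a,b)$, and the formula for $R_0$ gives
\[-4R(a',b'',c',d'')=\omega(L_{ab}c,d)+\tfrac12\omega(a,b)\omega(c,d).\]
Moreover, $R(a',b')$ lies in the complexification of $\mathfrak{sp}(1)$. The Ricci identity therefore yields
\begin{equation}
\label{ricci}
\begin{gathered}
{[P_a,P_b]}W=0,\qquad [P_a,Q_b]W=2L_{ab}\cdot W,\\
{[P_a,Q_b]}S=2L_{ab}\cdot S+\omega(a,b)S.
\end{gathered}
\end{equation}
For a unit vector $v\in E$, let $\Pi$ be the orthogonal projection onto $\mathbb{C}v+\mathbb{C}\bar v$, and let
\[\Delta_v=D_v^2+D_{Iv}^2+D_{Jv}^2+D_{Kv}^2=\tfrac12(P_{\bar v}Q_v+Q_vP_{\bar v}-P_vQ_{\bar v}-Q_{\bar v}P_v).\]
From (\ref{ricci}) we get
\begin{equation}
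\label{reorder}
\Delta_vS=(Q_vP_{\bar v}-Q_{\bar v}P_v)S-S.
\end{equation}
The first formula in the next lemma is Lemma 7 of \cite{BS} in the present notation.

\begin{lemma}
\label{laplacians}
For a symmetric form $F$ of degree $d$, put
\[\Gamma(F)=F(v,W_{ee}\bar v,e^{d-2})-F(\bar v,W_{ee}v,e^{d-2}).\]
Then
\begin{align}
\Delta_vW(e)&=2W(e)+4W(\Pi e,e^3)+12\,\omega(W_{ee}v,W_{ee}\bar v),\label{pde.W}\\
\Delta_vS(e)&=3S(e)+10S(\Pi e,e^4)+20\,\Gamma(S).\label{pde.S}
\end{align}
\end{lemma}

\begin{pf}
We have $\Pi e=\omega(e,\bar v)v-\omega(e,v)\bar v$, and
\[L_{e\bar v}v-L_{ev}\bar v=e+\tfrac12\Pi e,\qquad L_{ea}e=W_{ee}a+\tfrac12\omega(e,a)e.\]
Hence
\begin{multline}
\label{action}
(L_{e\bar v}\cdot F)(v,e^{d-1})-(L_{ev}\cdot F)(\bar v,e^{d-1})\\
=F(e)+\tfrac d2F(\Pi e,e^{d-1})+(d-1)\Gamma(F).
\end{multline}
The second Bianchi identity gives
\begin{align*}
\Delta_vW(e)&=P_{\bar v}Q_eW(v,e^3)-P_vQ_eW(\bar v,e^3)\\
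&=[P_{\bar v},Q_e]W(v,e^3)-[P_v,Q_e]W(\bar v,e^3).
\end{align*}
Since $\Gamma(W)=2\omega(W_{ee}v,W_{ee}\bar v)$, (\ref{pde.W}) follows from (\ref{ricci}) and (\ref{action}). Next, $P_aS$ is symmetric in all six vectors by (\ref{ricci}). So (\ref{reorder}) gives
\begin{align*}
\Delta_vS(e)+S(e)&=Q_vP_eS(\bar v,e^4)-Q_{\bar v}P_eS(v,e^4)\\
&=P_e\Delta_vW(e)+[P_e,Q_{\bar v}]S(v,e^4)-[P_e,Q_v]S(\bar v,e^4).
\end{align*}
By (\ref{pde.W}), the first term equals $2S(e)+4S(\Pi e,e^4)+12\Gamma(S)$. By (\ref{ricci}) and (\ref{action}), the other two add up to $2S(e)+6S(\Pi e,e^4)+8\Gamma(S)$.
\end{pf}

For a frame $z$ and a unit vector $x\in E$, we write
\[H=H(z,x)=W(x,x,\bar x,\bar x),\qquad A=W_{x\bar x},\]
and we let $\mu$ be the maximum of $H$. The operator $A$ is Hermitian and satisfies $A\bar a=-\overline{Aa}$. Polarization of (\ref{pde.W}) gives
\begin{equation}
\label{pde.H}
\Delta_vH=2H+4\re h(\Pi x,Ax)+2|W_{xx}v|^2+2|W_{xx}\bar v|^2-8|Av|^2.
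\end{equation}
We also recall from \cite{BS}, Lemma 4, that
\begin{equation}
\label{three}
\sum_{L\in\{I,J,K\}}R_1(X,LX,X,LX)=0.
\end{equation}
Thus $-2\mu\leq H\leq\mu$, and $\|W\|\leq C\mu$ by polarization.

\begin{lemma}
\label{variation}
Suppose that $|H'|\leq\delta$ and $H''\leq\delta$ at $x$ along every great circle through $x$ with unit speed. Then $|Ax-Hx|\leq\delta$, and $|h(Au,u)|\leq\frac12H+\delta$ for all unit vectors $u$ orthogonal to $\mathbb{C}x+\mathbb{C}\bar x$. If $1\leq\mu\leq2$, then $\Delta_vH\geq-C(\mu-1+\delta)$ for every unit vector $v$.
\end{lemma}

\begin{pf}
Let $u$ be a unit vector with $h(u,x)=0$. In the direction $u$, we have
\[H'=4\re h(Ax,u),\qquad H''=-4H+8h(Au,u)+4\re W(x,x,\bar u,\bar u).\]
This gives the first estimate. For the second, we average over $u$ and $iu$, and use $h(A\bar u,\bar u)=-h(Au,u)$.

For the last assertion we may assume $\delta\leq1$. Let $\theta=|\Pi x|^2$. Up to errors $O(\delta)$, we have $h(\Pi x,Ax)=H\theta$,
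\[|W_{xx}v|^2+|W_{xx}\bar v|^2\geq|\omega(Ax,v)|^2+|\omega(Ax,\bar v)|^2=H^2\theta,\]
and $|Av|^2\leq H^2\theta+\frac14H^2(1-\theta)$. So (\ref{pde.H}) gives $\Delta_vH\geq(2+4\theta)H(1-H)-C\delta$. It remains to note that $-2\delta\leq H\leq\mu$.
\end{pf}

\begin{proposition}[cf. \cite{Berger}, \cite{BS}]
\label{mu}
Either $\mu=0$ or $\mu\geq1$. Each of the conditions (i) and (ii) implies $\mu\leq(1+2\varepsilon)^2$.
\end{proposition}

\begin{pf}
At a maximum point of $H$, Lemma \ref{variation} applies with $\delta=0$. So $A$ preserves the orthogonal complement of $\mathbb{C}x+\mathbb{C}\bar x$. Let $v$ be a unit eigenvector in this complement, with eigenvalue $\lambda$. Since $\Delta_vH\leq0$, (\ref{pde.H}) and Lemma \ref{variation} give $\mu\leq4\lambda^2\leq\mu^2$. This proves the first assertion.

By the first Bianchi identity, the expression in (i) equals $\frac12|Y|^2+h(AY,Y)$ for $X=x$. The spectrum of $A$ is symmetric. If all the eigenvalues $\lambda$ had absolute value greater than $\frac12+\varepsilon$, the inequality in (i) would fail at every nonzero vector of a subspace of real dimension $2m-2$. This subspace would meet the one in (i). Hence (i) gives $\mu\leq(1+2\varepsilon)^2$. Condition (ii) says that $\mu\leq1+\varepsilon$.
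\end{pf}

\begin{lemma}
\label{derivatives}
If $\mu\leq2$, then $\|DW\|\leq C$, and $\|D^kW\|\leq C_k\|DW\|$ for all $k\geq1$.
\end{lemma}

\begin{pf}
We differentiate (\ref{pde.W}) and commute derivatives. No sum over a basis of $E$ occurs in this process. Consequently,
\begin{equation}
\label{higher}
\|\Delta_vD^kW\|\leq C_k\sum_{j=0}^k\|D^jR\|\,\|D^{k-j}W\|.
\end{equation}
Suppose that a tensor field $F$ satisfies $\|F\|\leq1$, $\|\Delta_vF\|\leq C$, and $\|\Delta_vDF\|\leq C(1+\|DF\|)$ for all $v$. Let $f$ be the real part of $F$, evaluated on unit vectors. We maximize $D_Xf+f^2$ over these vectors, over unit vectors $X$, and over $\mathscr{P}$. At the maximum, $D_Xf\geq\|DF\|-1$ and
\[0\geq\Delta_X(D_Xf+f^2)\geq2(D_Xf)^2-C(1+\|DF\|).\]
Hence $\|DF\|\leq C$. By (\ref{higher}), this argument applies to $F=W/C$. If $DW\neq0$, it then applies successively to $F=D^kW/(C_k\|DW\|)$ for $k=1,2,\hdots$
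\end{pf}

If $\mu=0$, then $M$ is $\mathbb{HP}^m$. By Proposition \ref{mu}, it is therefore enough to consider a sequence of simply connected orbifolds $M_n$, of arbitrary dimensions $4m_n\geq8$, with
\[1\leq\mu_n\leq2,\qquad\mu_n\to1,\]
and to show that some $M_n$ satisfies the conclusion of Theorem \ref{main.thm}.

As the dimensions may be unbounded, we take limits along a fixed nonprincipal ultrafilter. The symbols $\lim$ and $o(\cdot)$, and the phrase ``almost all $n$'', refer to it. Let $\mathbf{E}$ be the Hilbert space of bounded sequences $a_n\in E_n$ modulo those with $\lim|a_n|=0$, and let $\mathbf{P}$ be the set $\prod_n\mathscr{P}_n$. Suppose that $F_n$ are tensor fields of a fixed type, and that $\|D^kF_n\|$ is bounded for each $k\geq0$. Their limit $F$ assigns a bounded multilinear form on $\mathbf{E}$ to each $z\in\mathbf{P}$, and $\sup_{\mathbf{P}}|F|=\lim\|F_n\|$. A bounded sequence $X=(X_n)$ defines a \emph{horizontal flow} on $\mathbf{P}$, whose components are the flows of $D_{X_n}$. By Taylor's formula, $F$ is smooth along this flow, with derivative $D_XF=\lim D_{X_n}F_n$. In particular, the limit $W$ of the quartics $W_n$ satisfies all the identities above. We put
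\[\mathscr{F}=\{(z,x)\in\mathbf{P}\times\mathbf{E}:|x|=1,\ H(z,x)=1\}.\]

\begin{lemma}
\label{structure}
For a unit vector $x$, we have $(z,x)\in\mathscr{F}$ if and only if $L_{xx}=0$ at $z$. In this case, there is an orthogonal decomposition
\[\mathbf{E}=\mathbb{C}x\oplus\mathbf{E}_+\oplus\mathbf{E}_-\oplus\mathbb{C}\bar x\]
into eigenspaces of $A$ with eigenvalues $1,\frac12,-\frac12,-1$. For $u\in\mathbf{E}_+$ and $w\in\mathbf{E}_-$,
\begin{equation}
\label{ladder}
L_{\bar xu}x=u,\qquad L_{\bar xu}\bar x=0,\qquad L_{xw}\bar x=-w,\qquad L_{xw}x=0.
\end{equation}
\end{lemma}

\begin{pf}
If $L_{xx}=0$, then $W_{xx}\bar x=x$, so $H=1$. Conversely, let $(z,x)\in\mathscr{F}$. The functions $\mu_n-H_n$ are nonnegative, their derivatives up to order $3$ are uniformly bounded, and they tend to $0$ at $(z_n,x_n)$. Hence $\Delta_vH\leq0$ at $(z,x)$, and Lemma \ref{variation} applies at $(z_n,x_n)$ with $\delta=o(1)$. Thus $Ax=x$, and $|Av|\leq\frac12$ for unit vectors $v$ orthogonal to $\mathbb{C}x+\mathbb{C}\bar x$. For such $v$, (\ref{pde.H}) forces $|Av|=\frac12$ and $W_{xx}v=0$. For $v=x$, it forces $W_{xx}x=0$. This proves that $L_{xx}=0$, and it gives the decomposition. The identities (\ref{ladder}) now follow from the definition of $L_{ab}$.
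\end{pf}

Note that $\mathscr{F}$ is invariant under $x\mapsto\bar x$, and that this substitution interchanges $\mathbf{E}_+$ and $\mathbf{E}_-=\overline{\mathbf{E}_+}$.

\begin{lemma}
\label{algebra}
Let $(z,x)\in\mathscr{F}$. Let $\mathscr{I}$ be a vector space of symmetric forms of degree $d\geq3$ on $\mathbf{E}$ which is invariant under all $L_{ab}$. If $F(x,x,\hdots)=F(\bar x,\bar x,\hdots)=0$ for all $F\in\mathscr{I}$, then $\mathscr{I}=0$.
\end{lemma}

\begin{pf}
Let $u\in\mathbf{E}_+$ and $w\in\mathbf{E}_-$. Applying the hypothesis to $L_{\bar xu}\cdot F$ and $L_{xw}\cdot F$, and using (\ref{ladder}), we find $F(x,u,\hdots)=F(\bar x,w,\hdots)=0$. Hence $F(x,\bar x,a,\hdots)$ vanishes for $a$ in each of the four summands of $\mathbf{E}$. So $F(x,\bar x,\hdots)=0$ for all $F\in\mathscr{I}$. The same two operators now give $F(\bar x,u,\hdots)=F(x,w,\hdots)=0$. Therefore $F(x,\hdots)=F(\bar x,\hdots)=0$ for all $F\in\mathscr{I}$. A third application gives $F(u,\hdots)=F(w,\hdots)=0$.
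\end{pf}

\begin{proposition}
\label{invariance}
If $(z,x)\in\mathscr{F}$, and $\tilde z$ is obtained from $z$ by a horizontal flow, then $(\tilde z,x)\in\mathscr{F}$.
\end{proposition}

\begin{pf}
We pull the geometry of $M_n$ back by the exponential map at the base point of $\tilde z_n$ to a ball of radius $2\rho$, where $\rho$ is a small absolute constant. Over this ball, the structure group lifts to $\Sp(m_n)\times\Sp(1)$, and $\varphi=\mu_n-H_n$ is a function on the unit sphere bundle of the vector bundle associated with $\Sp(m_n)$. Let $r$ be the distance from the center. We extend the unit vector $x_n$ from the center to a section of this bundle by radial parallel transport. The first two covariant derivatives of $r^2$ and of this section are bounded by $C$. Indeed, they are controlled by the Jacobi equation, the equation of parallel transport, and the variations of these equations, which involve only the norms $\|R\|$ and $\|DR\|$.

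By subdividing the flow, we may assume that $(z_n,x_n)$ corresponds to a point with $r\leq\rho/2$. Suppose that $\lim\varphi(\tilde z_n,x_n)=3c>0$. For a unit vector $y$ in the bundle, put
\[f=\rho^2-r^2-\Lambda|y-x_n|^2.\]
As $\varphi$ is uniformly Lipschitz, we can fix $\Lambda$ and $r_0>0$ so that $\varphi\geq c$ on $\{r\leq r_0,\ f\geq0\}$ for almost all $n$. Let $a$ be a large constant, and let $\tau=ce^{-a\rho^2}$. The function $\varphi-\tau(e^{af}-1)$ is nonnegative on the boundary of the compact set $\{r\geq r_0,\ f\geq0\}$. For almost all $n$, this set contains $(z_n,x_n)$, and the function is negative there. So it has an interior minimum.

At the minimum, Lemma \ref{variation} applies with $\delta=C'a\tau e^{af}$, where $C'$ denotes constants that may depend on $\Lambda$ but not on $a$ or $n$. Let $v$ be the radial direction. Then $D_vf=-2r$, and so
\[(4a^2r_0^2-C'a)\tau e^{af}\leq\Delta_v\varphi\leq C(\mu_n-1)+C'a\tau e^{af}.\]
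If $a$ is large enough, this implies $\tau\leq C(\mu_n-1)$, which is impossible.
\end{pf}

\begin{proposition}
\label{almost.symmetric}
For each $z\in\mathbf{P}$, there is a vector $x$ with $(z,x)\in\mathscr{F}$. Moreover, $\lim\|D^kW_n\|=0$ for all $k\geq1$.
\end{proposition}

\begin{pf}
Choose a maximum point of each $H_n$, and transport it to the base point of $z_n$ along a geodesic of length at most $2\pi$. The resulting frame differs from $z_n$ by an element of the structure group. So the first assertion follows from Proposition \ref{invariance}.

Let $(z,x)\in\mathscr{F}$, and let $\mathscr{I}$ be the complex span of the quartics $D_{X_1}\cdots D_{X_k}W$ at $z$, where $k\geq1$. By the Ricci identity, $\mathscr{I}$ is invariant under all $L_{ab}$. By Proposition \ref{invariance}, the equations $L_{xx}=L_{\bar x\bar x}=0$ persist under compositions of horizontal flows. Differentiating them, we see that Lemma \ref{algebra} applies to $\mathscr{I}$. Thus $\mathscr{I}=0$ for every $z$.
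\end{pf}

For $(z,x)\in\mathscr{F}$, we consider the cubic form $N(u)=W(\bar x,u^3)$ on $\mathbf{E}_+$.

\begin{lemma}
\label{alternative}
If $N(u)\neq0$, then $t^{-3}\exp(tL_{\bar xu})x$ converges to a nonzero multiple of $\bar x$ as $t\to\infty$. If $N$ vanishes identically, then $W(e)=-\frac32\omega(Be,e)^2$ at $z$, where $B$ is the limit of operators $B_n\in\mathfrak{sp}(m_n)$ with $B_n^2=-\id$.
\end{lemma}

\begin{pf}
By Proposition \ref{almost.symmetric} and (\ref{ricci}), $L_{ab}\cdot W=0$ for all $a,b$. The operator $2L_{x\bar x}$ acts on the four summands of $\mathbf{E}$ with weights $3,1,-1,-3$. So $W$ and $\omega$ vanish on vectors whose weights do not add up to zero, and $L_{\bar xu}$ lowers weights by $2$. In addition to (\ref{ladder}), we obtain
\[L_{\bar xu}u\in\mathbf{E}_-,\quad\omega(L_{\bar xu}u,\tilde u)=W(\bar x,u,u,\tilde u),\quad L_{\bar xu}w=-\omega(u,w)\bar x\]
for $u,\tilde u\in\mathbf{E}_+$ and $w\in\mathbf{E}_-$. Hence $L_{\bar xu}^3x=N(u)\bar x$ and $L_{\bar xu}^4x=0$. This proves the first assertion.

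If $N=0$, then $L_{\bar xu}u=0$, and $W(x,w^3)=0$ by conjugation. The equation $(L_{\bar xu}\cdot W)(x,u,w,w)=0$ becomes $W(u,u,w,w)=\omega(u,w)^2$. Since $W(x,\bar x,u,w)=\frac12\omega(u,w)$, it follows that
\[W(\alpha x+u+w+\beta\bar x)=6\big(\alpha\beta+\omega(u,w)\big)^2.\]
This has the required form, with $B=i$ on $\mathbb{C}x\oplus\mathbf{E}_+$ and $B=-i$ on $\mathbf{E}_-\oplus\mathbb{C}\bar x$. The formula $Be=i(2Ae-h(e,x)x+h(e,\bar x)\bar x)$ exhibits $B$ as a limit of operators $B_n\in\mathfrak{sp}(m_n)$ with $|B_n^2+\id|=o(1)$. Finally, we replace $B_n$ by $B_n(-B_n^2)^{-1/2}$.
\end{pf}

\begin{proposition}
\label{case.one}
Suppose that $N\neq0$ for every $(z,x)\in\mathscr{F}$. Then $DW_n=0$ for almost all $n$.
\end{proposition}

\begin{pf}
Assume the contrary. In this proof, $S$ denotes the limit of $S_n/\|DW_n\|$. By Lemma \ref{derivatives}, this limit exists and has bounded derivatives of all orders. It satisfies the linear equations (\ref{reorder}) and (\ref{pde.S}). It does not vanish identically, because $D_a=\frac12(P_a-Q_{\bar a})$ and $Q_{\bar a}W_n(e)=-\overline{P_aW_n(\bar e)}$.

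Let $(z,x)\in\mathscr{F}$ and $w\in\mathbf{E}_-$, and consider
\[\sigma_1=S(x^4,\bar x),\qquad\sigma_2=S(x^3,\bar x,w),\qquad\sigma_3=S(x^3,\bar x^2).\]
We keep $x$ and $w$ fixed, and let $z$ range over its orbit under the horizontal flows. On this orbit, $W$ is constant. For $e=\alpha x+\beta\bar x+\gamma w$, we have, modulo $\gamma^2$,
\[W_{ee}x=2\alpha\beta x-\beta^2\bar x-\beta\gamma w,\qquad W_{ee}\bar x=\alpha^2x-2\alpha\beta\bar x-\alpha\gamma w.\]
For $v=x$, the terms of (\ref{pde.S}) therefore have these coefficients:
\[\begin{array}{c|ccc}
&S(e)&S(\Pi e,e^4)&\Gamma(S)\\ \hline
\alpha^4\beta&5\sigma_1&5\sigma_1&-\sigma_1\\
\alpha^3\beta\gamma&20\sigma_2&16\sigma_2&-8\sigma_2\\
\alpha^3\beta^2&10\sigma_3&10\sigma_3&-8\sigma_3
\end{array}\]
Consequently,
\begin{equation}
\label{sigma}
\Delta_x\sigma_1=9\sigma_1,\qquad\Delta_x\sigma_2=3\sigma_2,\qquad\Delta_x\sigma_3=-3\sigma_3.
\end{equation}
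If $f$ is a bounded real function on the orbit with bounded derivatives, then $\limsup\Delta_xf\leq0$ along any sequence on which $f$ approaches its supremum. Applying this to the real and imaginary parts of $\pm\sigma_1$ and $\pm\sigma_2$, we obtain $\sigma_1=\sigma_2=0$.

The equation for $\sigma_3$ has the wrong sign, and here we need the hypothesis. Let $T$ be the symmetric sextic form defined by $T(a,\hdots)=P_aS$. Differentiating $\sigma_1$ and $\sigma_2$ gives
\begin{equation}
\label{sextic}
T(x^4,\bar x,\cdot)=0,\qquad T(x^3,\bar x,w,\cdot)=0
\end{equation}
for all $(z,x)\in\mathscr{F}$ and $w\in\mathbf{E}_-$. Fix $z$, and let $x(t)$ be a smooth curve with $(z,x(t))\in\mathscr{F}$. Then $L_{x\dot x}\bar x=0$, which means that $\dot x\in i\mathbb{R}x+\mathbf{E}_+$. By (\ref{sextic}), applied to $x$ and to $\bar x$, the quantity $T(x^3,\bar x^3)$ is constant along the curve. The maps $\exp(tL_{ab})$, $t\in\mathbb{C}$, preserve $W$ and $\omega$, and hence the cone $\mathscr{C}=\{y:L_{yy}=0\}$. So Lemma \ref{alternative} provides such a curve which starts at any given $x$ and converges to a unit multiple of $\bar x$. But $T(x^3,\bar x^3)$ changes sign when $x$ is replaced by $\bar x$. Therefore $T(x^3,\bar x^3)=0$ on $\mathscr{F}$.

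We have shown that $P_x\sigma_3=P_{\bar x}\sigma_3=0$. Now (\ref{reorder}) gives $\Delta_x\sigma_3=-\sigma_3$. Comparing with (\ref{sigma}), we conclude that $\sigma_3=0$.

Fix any $z\in\mathbf{P}$, and choose $x$ with $(z,x)\in\mathscr{F}$. We know that $S(y^3,\bar y^2)=0$ for $y\in\mathscr{C}$. Substituting $y=\exp(tL_{\bar xu})x$ and applying the holomorphic derivative $\partial/\partial t$, we find $S(x^2,\bar x^2,u)=0$ for $u\in\mathbf{E}_+$. The same argument applies to $\bar x$, and to every other unit vector in $\mathscr{C}$. Hence
\[S(y^2,\bar y^2,\cdot)=0\quad\text{for all }y\in\mathscr{C}.\]
Let $G$ be the group generated by the maps $\exp(tL_{ab})$, and let $\mathscr{C}_0\subset\mathscr{C}$ be the closure of $\mathbb{C}\cdot Gx$. Any two points of $Gx$ lie in the image of a holomorphic map $y:\mathbb{C}^k\to Gx$. The expression $S(y(s)^2,\overline{y(t)}{}^2,\cdot)$ is holomorphic in $s$, antiholomorphic in $t$, and zero for $s=t$. So it vanishes identically. Thus $S(y^2,\tilde y^2,\cdot)=0$ for all $y\in\mathscr{C}_0$ and $\tilde y\in I\mathscr{C}_0$.

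Both $\mathscr{C}_0$ and $I\mathscr{C}_0$ are $G$-invariant, and both contain $x$ and $\bar x$ by Lemma \ref{alternative}. Lemma \ref{algebra} applies to the space of bounded cubic forms $F$ with $F(y,y,\cdot)=0$ on $\mathscr{C}_0$. It shows that $S(\tilde y,\tilde y,\hdots)=0$ on $I\mathscr{C}_0$. The same reasoning for quintic forms and $I\mathscr{C}_0$ gives $S=0$ at $z$. Since $z$ was arbitrary, this is a contradiction.
\end{pf}

We turn to the other case. For forms of bounded degree, we will use the inequality
\begin{equation}
\label{product}
|F|\,|G|\leq C\,|FG|.
\end{equation}
To prove it, restrict to a complex plane containing unit vectors at which the two polynomials have maximal absolute value, and use compactness. The real quadratic forms on $E$ are the forms $q(a,b)=\omega(Ba,b)$ with $B\in\mathfrak{sp}(m)$. We call $q$ \emph{admissible} if $|B^2+\id|\leq\frac12$.

\begin{lemma}
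\label{division}
Let $q$ be admissible, and let $F$ be a form of degree $3$ or $4$. If $|F(e)|\leq\delta$ for all unit vectors with $q(e)=0$, then $F=qG+O(\delta)$ for some form $G$.
\end{lemma}

\begin{pf}
Choose a unit vector $a$ with $|q(a)|\geq1/C$, and let $E_0=\{e:q(a,e)=0\}$. The projections of the splitting $E=\mathbb{C}a\oplus E_0$ are bounded, and the restriction of $q$ to $E_0$ has norm at least $1/C$. Polynomial division in $t$ gives
\[F(ta+e)=(qG)(ta+e)+tF_1(e)+F_0(e)\]
for $e\in E_0$. Substituting the two roots of $t^2q(a)+q(e)=0$, we get $|F_0|\leq C\delta$ and $|qF_1^2|\leq C\delta^2$ on $E_0$. By (\ref{product}), $|F_1|\leq C\delta$.
\end{pf}

For $X,\xi\in E$, we denote by $X\xi^*$ the quaternionic linear map $e\mapsto h(e,\xi)X+h(e,\bar\xi)\bar X$. Its adjoint is $\xi X^*$.

\begin{proposition}
\label{case.two}
Suppose that $N=0$ for some $(z,x)\in\mathscr{F}$. Then, for almost all $n$, the orbifold $M_n$ carries a field of invertible endomorphisms $B\in\mathfrak{sp}(m_n)$ and a vector field $\xi$ such that
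\begin{equation}
\label{exact}
W_n(e)=-\tfrac32\omega(Be,e)^2,\qquad D_XB=g(\xi,X)B+BX\xi^*+\xi X^*B.
\end{equation}
\end{proposition}

\begin{pf}
We work on $M_n$ and omit the index $n$.

\textit{Step 1: An approximate square root.} By Lemma \ref{alternative}, Proposition \ref{almost.symmetric}, and the diameter bound, $W$ is uniformly within $o(1)$ of the set of quartics $-\frac32q_0^2$, where $q_0=\omega(B_0\cdot,\cdot)$, $B_0\in\mathfrak{sp}(m)$, and $B_0^2=-\id$. For admissible $q$, let $\tr_q$ denote contraction with the inverse of $q$. The operator $\frac1m\tr_q$ and its derivatives with respect to $q$ are bounded independently of $m$. For a quadratic form $G$, we have
\begin{equation}
\label{trace}
6\tr_q(qG)=(2m+4)G+(\tr_qG)\,q.
\end{equation}
Since $G\mapsto\frac1{2m}(\tr_qG)q$ is a bounded projection, the map $G\mapsto\frac1m\tr_q(qG)$ has a uniformly bounded inverse. By the implicit function theorem, the equation
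\[\tfrac1m\tr_q(W+\tfrac32q^2)=0\]
has a unique real solution $q$ near $q_0$, which depends on $W$ with uniformly bounded derivatives. By (\ref{product}), any two choices of $q_0$ are close up to sign. So $q$ is well defined up to sign, and we can fix the sign globally because $M$ is simply connected. Put
\[q=\omega(B\cdot,\cdot),\qquad Z=W+\tfrac32q^2,\qquad\zeta=\|Z\|,\qquad\zeta_1=\|DZ\|.\]
By Proposition \ref{almost.symmetric}, the norms of $B^2+\id$, $Dq$, $D^2q$, $Z$, $DZ$, and $D^2Z$ are all $o(1)$. Landau's interpolation inequality along the flow lines of $D_X$ gives
\begin{equation}
\label{landau}
\zeta_1^2\leq4\zeta\,\|D^2Z\|=o(\zeta).
\end{equation}
Let $\zeta_0$ be the maximum of $|Z(e)|$ over all frames and all unit vectors with $q(e)=0$. By Lemma \ref{division}, $Z=qG+O(\zeta_0)$ at each frame. Since $\tr_qZ=0$, (\ref{trace}) implies $G=O(\zeta_0)$. Thus
\begin{equation}
\label{comparable}
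\zeta_0\leq\zeta\leq C\zeta_0.
\end{equation}

\textit{Step 2: The derivative of $q$.} Let $\partial_a$ denote the derivative of a polynomial in the direction $a$, and let $f$ be the cubic $f(e)=(P_eq)(e)$. We have $P_aW=-3q\,P_aq+O(\zeta_1)$ for unit $a$, and hence $S=-3qf+O(\zeta_1)$. The symmetry of $S$ means that $\partial_aS=5P_aW$. Therefore
\[5q\,P_aq=q\,\partial_af+f\,\partial_aq+O(\zeta_1).\]
It follows that $f(e)=O(\zeta_1)$ for unit vectors with $q(e)=0$. By Lemma \ref{division}, $f=5q\ell+O(\zeta_1)$ for a linear form $\ell=h(\cdot,\xi)$, and $|\xi|=o(1)$. We substitute this and cancel $q$ by means of (\ref{product}). The result is
\[P_aq=\ell(a)\,q+2\ell\,\partial_aq+O(\zeta_1).\]
Since $2D_aq(e)=P_aq(e)+\overline{P_aq(\bar e)}$, we obtain, for unit vectors $X$ and $e$,
\begin{equation}
\label{Dq}
D_Xq(e)=g(\xi,X)\,q(e)+2q(X\xi^*e,e)+O(\zeta_1).
\end{equation}

\textit{Step 3: The remainder vanishes.} Choose a frame $z$ and a unit vector $e$ with $q(e)=0$ and $Z(e)=\zeta_0$. For a unit vector $X$, let $z(t)$ be the flow line of $D_X$ through $z$, and let $e_X=X\xi^*e$. Choose a unit vector $b$ with $|q(b,e)|\geq1/C$. There is a curve
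\[e(t)=e-te_X+\gamma(t)b,\qquad\gamma(0)=0,\]
such that $q(e(t))=0$ at $z(t)$. By (\ref{Dq}), $\gamma'(0)=O(\zeta_1)$. Moreover, $\gamma''(0)=o(1)$. Along this curve, $\re Z(e(t))\leq\zeta_0|e(t)|^4$, with equality at $t=0$. Differentiating twice and using (\ref{landau}), we find
\[\re\big(D_X^2Z-2\partial_{e_X}D_XZ\big)(e)\leq o(\zeta).\]
Because $q(e)=0$, the expression in parentheses agrees at $e$ with
\[D_X^2W-2\partial_{e_X}D_XW-3(\partial_{e_X}q)^2+3(D_Xq-\partial_{e_X}q)^2.\]
The last term is $o(\zeta)$ by (\ref{Dq}) and (\ref{landau}). We now sum over $X\in\{v,Jv,\bar v,J\bar v\}$, noting that $e_X=\alpha X+\beta\bar X$ with $\alpha,\beta$ independent of $X$. The squares $(\partial_{e_X}q)^2$ add up to zero. Furthermore,
\begin{align*}
\sum_XD_XW(e_X,e^3)&=\alpha\big(Q_vW(\bar v,e^3)-Q_{\bar v}W(v,e^3)\big)\\
&+\beta\big(P_vW(\bar v,e^3)-P_{\bar v}W(v,e^3)\big)=0
\end{align*}
by the second Bianchi identity. Hence, uniformly in $v$,
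\begin{equation}
\label{upper}
\re\Delta_vW(e)\leq o(\zeta).
\end{equation}

On the other hand, $q(e)=0$ implies $W_{ee}a=-\omega(Be,a)Be+Z_{ee}a$, where $Z_{ee}$ is defined in the same way as $W_{ee}$. Summing (\ref{pde.W}) over a quaternionic orthonormal basis $v_1,\hdots,v_m$ gives
\begin{align*}
\sum_j\Delta_{v_j}W(e)&=(2m+4)W(e)-6\tr(W_{ee}^2)\\
&=(2m+4)\zeta_0-12Z(e,e,Be,Be)+O(m\zeta^2).
\end{align*}
The curve $\exp(tB)e$ consists of unit vectors on which $q$ vanishes. So the second derivative of $\re Z$ along it is nonpositive at $t=0$. Since $B^2=-\id+o(1)$, this says that $12\re Z(e,e,Be,Be)\leq4\zeta_0+o(\zeta)$. Together with (\ref{upper}), we obtain $2m\zeta_0\leq m\cdot o(\zeta)$. By (\ref{comparable}), $\zeta=0$ for almost all $n$.

For these $n$, we have $\zeta_1=0$. The equation $f=5q\ell$ then determines $\xi$ as a smooth vector field, and (\ref{Dq}) becomes the second equation in (\ref{exact}).
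\end{pf}

\begin{proposition}
\label{recognition}
If $M$ is simply connected and (\ref{exact}) holds with $B$ invertible, then $M$ is isomorphic to a weighted Grassmannian, up to scaling.
\end{proposition}

\begin{pf}
We rescale so that $\kappa=4$, adjusting $\xi$ accordingly. We identify $E$ with the space $\mathbb{H}^m$ of column vectors, on which $\mathscr{G}$ acts from the right. Let $\vartheta$ be the soldering form, and let $\alpha$ and $\gamma$ be the components of the connection form in $\mathfrak{sp}(1)$ and $\mathfrak{sp}(m)$. The structure equations are
\begin{gather*}
d\vartheta+\gamma\wedge\vartheta+\vartheta\wedge\alpha=0,\\
d\alpha+\alpha\wedge\alpha=\vartheta^*\wedge\vartheta,\qquad d\gamma+\gamma\wedge\gamma=\vartheta\wedge\vartheta^*+\Theta,
\end{gather*}
where $\Theta$ represents $R_1$. Put $\pi=B\vartheta$ and $\chi=\vartheta^*\wedge B\vartheta$. Then $\chi$ is a nondegenerate real two-form on $M$. We claim that
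\begin{equation}
\label{gauss}
\Theta=\pi\wedge\pi^*+\chi B.
\end{equation}
The right side takes values in $\mathfrak{sp}(m)$, and its wedge product with $\vartheta$ is zero. So it is a curvature tensor of hyper-K\"ahler type. For both sides, the sectional curvature of the plane $X\wedge JX$ is
\begin{equation}
\label{holomorphic}
4g(BX,JX)^2-2g(BX,IX)^2-2g(BX,KX)^2.
\end{equation}
This proves (\ref{gauss}).

Let $\lambda=\re(\xi^*\vartheta)$ and $\beta=-\im(\xi^*\vartheta)$. The form
\[\Omega=\begin{pmatrix}\alpha&0&-\vartheta^*\\0&\alpha+\beta&-\pi^*\\\vartheta&\pi&\gamma\end{pmatrix}\]
differs from $\diag(\alpha,\alpha,\gamma)$ by a tensorial term. So it defines a connection on the extension of $\mathscr{P}$ to the group $\Sp(m+2)/\{\pm1\}$. The second equation in (\ref{exact}) gives $DB\wedge\vartheta=-\pi\wedge\beta+\xi\chi$. Using this and (\ref{gauss}), we find that the curvature is
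\[F=d\Omega+\Omega\wedge\Omega=\begin{pmatrix}0&-\chi&0\\\chi&F_{22}&-\chi\xi^*\\0&\chi\xi&\chi B\end{pmatrix}.\]
The entries $(2,1)$ and $(3,2)$ of the Bianchi identity $dF+\Omega\wedge F-F\wedge\Omega=0$ yield
\[d\chi+\lambda\wedge\chi=0,\qquad\pi\wedge F_{22}\equiv0\pmod\chi.\]

We next show that $F_{22}$ is a multiple of $\chi$. On a Lagrangian subspace for $\chi$, we have $\vartheta\wedge F_{22}=0$. Hence $(\vartheta^*\wedge B'\vartheta)\wedge F_{22}=0$ there for every $B'\in\mathfrak{sp}(m)$. On a generic Lagrangian subspace, the forms $\vartheta^*\wedge B'\vartheta$ span all two-forms. It suffices to check this for one Lagrangian subspace of the complexification $E\oplus E$. There, the forms in question span the space of forms $G(a_1,b_2)-G(a_2,b_1)$ in the pairs $(a_1,b_1),(a_2,b_2)$, with $G$ symmetric, and $\chi$ corresponds to a multiple of $q=\omega(B\cdot,\cdot)$. In a $q$-orthonormal basis, the graph of a diagonal matrix with distinct entries $t_j$ is Lagrangian, and the restricted forms $G_{jk}(t_k-t_j)$ are arbitrary. Since $2m\geq4$, it follows that $F_{22}$ vanishes on generic Lagrangian subspaces, hence on all of them. So it is a multiple of $\chi$.

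From $d\lambda\wedge\chi=0$ we get $d\lambda=0$. Write $\lambda=du$. Then $\chi_0=e^u\chi$ is a symplectic form, and $F=\chi_0\,\Xi$ for a section $\Xi$ of the adjoint bundle. By the Bianchi identity, $\Xi$ is parallel. As $M$ is simply connected, the Ambrose-Singer theorem shows that a holonomy bundle $\mathscr{Q}$ has structure group $\exp(\mathbb{R}\Xi_0)$, where $\Xi_0\neq0$ is the constant value of $\Xi$ on $\mathscr{Q}$. If this group were $\mathbb{R}$, then $\chi_0$ would be exact, which is impossible on a compact orbifold. So it is a circle, and $\mathscr{Q}$ is a compact connected manifold. After conjugation, $\Xi_0$ is a positive multiple of $\diag(ik_1,\hdots,ik_{m+2})$, where $0\leq k_1\leq\hdots\leq k_{m+2}$ are integers without a common factor.

We represent points of $\mathscr{Q}$ by pairs $(z,s)\in\mathscr{P}\times\Sp(m+2)$, so that $\Xi_0=s^{-1}\Xi(z)s$. Let $x=s^{-1}e_1$, where $e_1,e_2,\hdots$ is the standard basis. Then $\Xi_0x=e^{-u}s^{-1}e_2$. Thus $(z,s)\mapsto[x]$ is an equivariant map from $\mathscr{Q}$ to the $(4m+1)$-dimensional manifold
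\[\mathscr{N}=\{[x]\in\mathbb{HP}^{m+1}:x^*\Xi_0x=0,\ \Xi_0x\neq0\}.\]
On horizontal vectors, $dx=s^{-1}\Omega e_1=x\alpha+s^{-1}(0,0,\vartheta)^T$. So the horizontal space is mapped isometrically, and compatibly with the quaternionic structures, onto the orthogonal complement of $x\mathbb{H}+\Xi_0x\mathbb{H}$. In particular, the map is a local diffeomorphism, and its image is a compact component of $\mathscr{N}$.

If $\Xi_0y=0$ for some $y\neq0$, the path $[x+ty]$ stays in $\mathscr{N}$ and tends to $[y]\notin\mathscr{N}$. This contradicts compactness, so $k_1>0$. Rescaling the coordinates by $\sqrt{k_j}$ now identifies $\{|x|=1,\ x^*\Xi_0x=0\}$ with the Stiefel manifold of unitary two-frames in $\mathbb{C}^{m+2}$. Hence $\mathscr{N}$ is connected, and the orbifolds $\mathscr{S}(\mathbf{k})$ and $\mathscr{O}(\mathbf{k})$ are simply connected. Dividing by the circle, we obtain a Riemannian orbifold covering $M\to\mathscr{O}(\mathbf{k})$, which must be an isomorphism.
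\end{pf}

We can now finish the argument. If the hypothesis of Proposition \ref{case.one} holds, almost all $M_n$ are locally symmetric. Being complete and simply connected, they are identified with Wolf spaces by their developing maps. Otherwise, Propositions \ref{case.two} and \ref{recognition} show that almost all $M_n$ are weighted Grassmannians. Theorem \ref{main.thm} is proved.

\section{Proof of Corollary \ref{sectional} and Corollary \ref{sasakian}}

If the sectional curvature is at least $-\frac12\varepsilon\kappa$, then (i) holds. Now suppose that (i) holds with $\varepsilon=0$, and normalize $\kappa=1$. Proposition \ref{mu} gives $\mu=0$ or $\mu=1$. In the first case, $R_1=0$. In the second case, we apply Proposition \ref{almost.symmetric} to the constant sequence formed by the universal cover of $M$, and obtain $DR=0$. This proves Corollary \ref{sectional}.

Let $\Sigma$ be as in Corollary \ref{sasakian}. We use the following standard facts (see \cite{Boyer-Galicki}, Chapter 13). The quotient $M=\Sigma/\Sp(1)$ is a quaternionic-K\"ahler orbifold with $\kappa=4$. The manifold $\Sigma$ covers the bundle of oriented orthonormal frames of $\mathscr{G}$, with its canonical $3$-Sasakian metric. The horizontal plane $X\wedge JX$ has sectional curvature $R(X,JX,X,JX)-3=1+R_1(X,JX,X,JX)$.

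By (\ref{three}), either hypothesis gives $R_1(X,JX,X,JX)\leq4+2\varepsilon$. So (ii) holds. Since $\Sigma$ is simply connected, so is the orbifold $M$, and $\Sigma$ is the universal cover of the frame bundle of $\mathscr{G}$. If $M$ is a Wolf space, this bundle is homogeneous. If $M=\mathscr{O}(\mathbf{k})$, its universal cover is $\mathscr{S}(\mathbf{k})$, and the weights are pairwise coprime because $\Sigma$ is a manifold. This proves Corollary \ref{sasakian}.

\section{Proof of Proposition \ref{examples}}

Let $G\subset\Sp(d)$ be a compact connected group such that every nonzero element of its Lie algebra $\mathfrak{g}$ is invertible. Consider
\[\mathscr{N}=\{[x]\in\mathbb{HP}^{d-1}:x^*\Xi x=0\text{ for all }\Xi\in\mathfrak{g}\}.\]
If $\mathscr{N}$ is nonempty, then $G$ acts locally freely on it, and $\mathscr{N}/G$ is a compact quaternionic-K\"ahler orbifold of dimension $4(d-1-\dim G)$ with $\kappa=4$ (see \cite{Galicki-Lawson} and \cite{Boyer-Galicki}, Chapter 12).

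Let $[x]\in\mathscr{N}$ with $|x|=1$, and choose a basis $\Xi_a$ of $\mathfrak{g}$ such that the vectors $\Xi_ax$ are orthonormal. The vectors $L\Xi_ax$, where $L\in\{I,J,K\}$, form an orthonormal basis of the normal space of $\mathscr{N}$. On horizontal vectors $X,Y$, the components of the second fundamental form are $g(L\Xi_aX,Y)$, and those of the O'Neill tensor are $g(\Xi_aX,Y)$, up to sign. The formulas of Gauss and O'Neill therefore give
\begin{multline}
\label{quotient}
R_1(X,JX,X,JX)\\
=\kappa\sum_a\big(g(\Xi_aX,JX)^2-\tfrac12g(\Xi_aX,IX)^2-\tfrac12g(\Xi_aX,KX)^2\big).
\end{multline}
A locally symmetric example has nonnegative sectional curvature. By Proposition \ref{mu}, it satisfies $R_1(X,JX,X,JX)\leq\kappa$ for unit $X$.

We first prove (a). Here $\Xi_1=\Xi/|\Xi x|$ has norm at most $1+\delta$. So (\ref{quotient}) is at most $(1+\delta)^2\kappa$, which gives the upper bound. Let $B$ be the compression of $\Xi_1$ to the horizontal space. Comparing (\ref{quotient}) with (\ref{holomorphic}), we see that $R_1$ is given by (\ref{gauss}). In particular, its quartic is a square. Since $\Xi_1^2=-\id+O(\delta)$, the operator $\Xi_1$ preserves $x\mathbb{H}+\Xi_1x\mathbb{H}$ up to $O(\delta)$, and so $B^2=-\id+O(\delta)$. All elements of $\mathfrak{sp}(m)$ with square $-\id$ are conjugate. Hence the curvature tensor is within $O(\delta)$ of that of $\mathrm{Gr}_2(\mathbb{C}^{m+2})$, which gives the lower bound. Finally, take $x$ in the span of the first two coordinate lines, and $X$ in the last one. Then $|\Xi x|^2=k_1k_2$, and for suitable $J$ the value of (\ref{quotient}) is $\kappa k_{m+2}^2/(k_1k_2)>\kappa$. So $\mathscr{O}(\mathbf{k})$ is not locally symmetric.

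To prove (b), let $G=\Sp(1)$ act on $\mathbb{H}^{m+4}=\mathbb{H}^2\oplus\mathbb{H}^{m+2}$, irreducibly on the first summand and by left multiplication on the second. The weights are $\pm3$ and $\pm1$, so $|\Xi|\leq3|\Xi x|$ for all $\Xi\in\mathfrak{g}$ and all unit vectors $x$. Therefore (\ref{quotient}) is at most $9\kappa$. This gives (ii) with $\varepsilon=8$. It also gives $\|R\|\leq C\kappa$, and hence (i) with an absolute constant.

The vector $x=\frac12(1,i,j,k,0,\hdots,0)$ in the second summand defines a point of $\mathscr{N}$. Let $M$ be the corresponding component of $\mathscr{N}/G$. The horizontal space at $x$ contains the first summand $\mathbb{H}^2$. On a vector of weight $3$, (\ref{quotient}) takes the value $9\kappa$. So $M$ is not locally symmetric. Moreover, the restriction of $W$ to $\mathbb{H}^2$ is a nonzero $G$-invariant quartic. If it were a square, its square root would be invariant as well. But an irreducible quaternionic representation has no nonzero invariant complex quadratic form. Hence $M$ is not a quotient of a weighted Grassmannian either.

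\end{document}
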